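\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\title{Quantization of Forms on Cotangent Bundle\\ as a Differential Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{co}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem*{Rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a closed manifold. We prove that the forms on $T^*M$ admit a
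quantization for which the exterior differential (possibly deformed) is a
derivation and the integral is a supertrace if and only if the symplectic
vector bundle $TM\oplus T^*M$ is flat. The quantization can then be chosen
$\Z$-graded, with $d$ undeformed, and equal on functions to the composition of
symbols. For Voronov's quantization of forms no deformation of $d$ is a
derivation. This answers two questions of Voronov. We also treat the problem
without the trace condition. For simply connected $M$ we solve it in dimension
at most $7$, in the absence of $2$-torsion, and in general after multiplying
$M$ by a sphere of large dimension. The last result rests on a quadratic
Poisson bracket with a universal property, and it shows that the trace
condition changes the answer.
\end{abstract}

\tableofcontents

\subsection*{Introduction}

This paper starts from two questions asked in~\cite{Vor}.

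There Voronov made the forms on $T^*M$ into symbols of operators acting on forms
on $M$. The composition of symbols is a quantization of $\Omega(T^*M)$, and
integration over $T^*M$ is a supertrace for it. It respects neither the degree
of forms nor the exterior differential. Voronov asked whether $d$ can be
corrected by higher terms in $\hbar$ so as to become a derivation, and whether
some other quantization of $\Omega(T^*M)$ is compatible with $d$.

The answer to the first question is always negative (Theorem~\ref{nogo}). The
answer to the second depends on the topology of $M$. Our main result,
Theorem~\ref{main}, says that {\sl a quantization compatible with both $d$ and
the trace formula exists exactly when the symplectic vector bundle
$TM\oplus T^*M$ is flat}. In that case one can also keep the $\Z$-grading, the
operator $d$ itself, and the composition of scalar symbols. The condition holds
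for all spheres and in dimension at most $3$. It fails for $\C P^2$.

Without the trace formula the obstruction is weaker: $TM\oplus TM$ must be flat
as a {\sl real\/} bundle. For simply connected $M$ this is stably the only
obstruction: if $m\geqslant 8(\dim M)^2$, then the forms on $T^*(M\times S^m)$
have a quantization compatible with $d$ exactly when $TM\oplus TM$ is trivial
(Theorem~\ref{stable}). The two problems have different answers
(Corollary~\ref{differ}), although they agree for simply connected manifolds of
dimension at most $7$ or without $2$-torsion (Corollary~\ref{low}).

The local theory is known. Chu and Ho~\cite{CH} and Hawkins~\cite{H1,H2} showed
that a $\Z$-graded Poisson bracket of forms on a symplectic manifold, compatible
with $d$, amounts to an affine structure in which the Poisson tensor is
quadratic; see also~\cite{BM}. Products of forms were computed to second order
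in~\cite{Tag,MZ}, and a flat torsion-free symplectic connection gives the Moyal
product~\cite{BFFLS}. These works give flatness of the real tangent bundle as a
necessary condition. Our contribution is global: we find the additional
obstruction imposed by the trace, and we prove that the topological conditions
are sufficient.

\begin{Rem}[on notation]
Manifolds $M$ and $P$ are connected, $M$ is closed of dimension $n\geqslant1$,
and $(P,\omega)$ is symplectic of dimension $2n$, with Poisson tensor $\pi$. We
put $\nu=-i\hbar$, omit the wedge in products of forms, and write $\tilde f$
for the parity of $f$. A symplectic vector bundle is {\it flat\/} if it is
associated with a homomorphism of the fundamental group to $\Sp(2n,\R)$; no
condition on torsion is implied. Under the usual correspondence between
symplectic and complex bundles, $TM\oplus T^*M$ corresponds to $TM\otimes\C$.
For reasons of rank, each of $TM\otimes\C$ and $TM\oplus TM$ is trivial as soon
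as it is stably trivial. A {\it symplectic immersion\/} is a local
symplectomorphism.
\end{Rem}

\section{Differential quantization of forms}

\subsection{Definitions}

\begin{de}
A {\it quantization of forms\/} on $P$ is an associative, parity preserving,
$\C[[\nu]]$-bilinear product $f*g=fg+\sum_{k\geqslant1}\nu^kB_k(f,g)$ on
$\Omega(P)[[\nu]]$, with bidifferential $B_k$, such that
\[
[f,g]_*:=f*g-(-1)^{\tilde f\tilde g}g*f=\nu\{f,g\}+O(\nu^2),
\]
where the bracket of real forms is real, and the degree $0$ component of the
bracket of two functions is their Poisson bracket. The quantization is called
\begin{itemize}
\item {\it differential\/} if it has an odd $\C[[\nu]]$-linear derivation
$d_\nu=d+\nu d_1+\cdots$;
\item {\it differential graded\/} if all $B_k$ preserve the degree of forms and
$d$ itself is a derivation;
\item {\it closed\/} if $\int_P[f,g]_*=0$ whenever $f$ or $g$ has compact support.
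\end{itemize}
\end{de}

The first notion is that of~\cite[\S5]{Vor}; we do not even ask that
$d_\nu^2=0$. Closedness is the property expressed by the supertrace formula
of~\cite{Vor}. Our obstructions apply to all differential quantizations, while
the quantizations that we construct are differential graded.

\begin{ex}\label{moyal}
Suppose that $P$ has a {\it linear Darboux atlas}: an atlas of Darboux
coordinates $z^a$ whose transition maps are locally elements of $\Sp(2n,\R)$.
Let $\partial_a$ act on the coefficients of forms. The Moyal product
\[
f*g=\sum_{k\geqslant0}\frac{\nu^k}{2^kk!}\,\pi^{a_1b_1}\cdots\pi^{a_kb_k}\,
(\partial_{a_1}\cdots\partial_{a_k}f)(\partial_{b_1}\cdots\partial_{b_k}g)
\]
is globally defined. It is differential graded, because $\partial_a$ commutes
with $d$. It is closed, because integration by parts gives $\int f*g=\int fg$.
\end{ex}

\subsection{The bracket}

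The bracket of a quantization is an even Poisson bracket on the superalgebra
$\Omega(P)$. We call such a bracket {\it differential graded\/} if it preserves
the degree and
\begin{equation}\label{leib}
d\{f,g\}=\{df,g\}+(-1)^{\tilde f}\{f,dg\}.
\end{equation}

\begin{lm}\label{degree}
The bracket of a differential quantization satisfies~\eqref{leib} and does not
lower the degree. Its degree preserving part is a differential graded Poisson
bracket extending the Poisson bracket of functions.
\end{lm}
\begin{proof}
The operator $d_\nu$ is a derivation of $[\ ,\ ]_*$. The coefficient of $\nu$ in
this identity is~\eqref{leib}. The bracket is a biderivation, so it is determined
by its values on local coordinates $x^a$ and their differentials. The form
$\{x^a,dx^b\}$ is odd, so its components have degree at least $1$. Hence those of
$\{dx^a,dx^b\}=d\{x^a,dx^b\}$ have degree at least $2$. Thus the degree is not
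lowered. Now take the terms of lowest degree in the Jacobi identity, in the
product rule and in~\eqref{leib}.
\end{proof}

\begin{thm}\label{nogo}
The quantization of $\Omega(T^*M)$ constructed in~\cite{Vor} has no derivation of
the form $d+\nu d_1+\cdots$, even modulo $\nu^2$. This holds for every metric and
all values of the ordering parameters.
\end{thm}
\begin{proof}
In that calculus $dx^a=\xi^a$ and $dp_a=\theta_a+\Gamma^c_{ba}\xi^bp_c$, with
$\{\theta_a,\xi^b\}=\delta_a^b$ and $\{\xi^a,\xi^b\}=0$. So the degree $0$
component of $\{dp_a,dx^b\}$ is $\delta_a^b$. By~\eqref{leib} this form would be
$d\{p_a,dx^b\}$, which has no component of degree $0$.
\end{proof}

We shall use the following known description of the brackets.

\begin{thm}[{\cite[\S3]{CH}, \cite[Theorems 2.3 and 2.4]{H2}}]\label{chh}
A differential graded Poisson bracket on $\Omega(P)$ extending the Poisson bracket
of functions determines a flat torsion-free connection on $P$. In its affine
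coordinates $z^a$, the functions $\pi^{ab}$ are polynomials of degree at most $2$,
and the $1$-forms $e_a$ defined by $dz^a=\pi^{ab}e_b$ have zero bracket with all
functions. Conversely, every flat torsion-free connection for which the $\pi^{ab}$
have degree at most $2$ arises from such a bracket.
\end{thm}

\section{Obstructions}

The connection in Theorem~\ref{chh} need not preserve $\omega$. We show that
closedness produces another flat connection, possibly with torsion, which does.

\begin{thm}\label{obstr}
If $\Omega(P)$ has a differential quantization, then $TP$ is flat as a real
vector bundle. If it has a closed differential quantization, then $TP$ is flat as
a symplectic vector bundle.
\end{thm}
\begin{proof}
The first statement follows from Lemma~\ref{degree} and Theorem~\ref{chh}. Assume
that the quantization is closed. In an affine chart write
$e_1\cdots e_{2n}=\mu\,\omega^n$. Let $f,g$ be functions with compact support in
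the chart. The bracket of a function with a form of top degree equals its degree
preserving part, so
\[
0=\int\{f,g\,e_1\cdots e_{2n}\}=\int\{f,g\}\,\mu\,\omega^n
=-\int g\,\{f,\mu\}\,\omega^n .
\]
Hence $\mu$ is locally constant. On the other hand,
\[
e_1\cdots e_{2n}=(\Pf\pi)^{-2}dz^1\cdots dz^{2n},\qquad
\omega^n=\pm n!\,(\Pf\pi)^{-1}dz^1\cdots dz^{2n}.
\]
Therefore the Pfaffian $\Pf\pi$ is locally constant in affine charts.

Let $\Gamma=\pi_1(P)$. The affine structure has a developing map
$\Phi:\widetilde P\to\R^{2n}$, a local diffeomorphism with
$\Phi(\gamma x)=h(\gamma)\Phi(x)$, where $h$ is a homomorphism of $\Gamma$ to the
affine group. A polynomial is determined by its germ. So $\pi$ lifts to the
pull-back of a single polynomial Poisson tensor $\Pi$ on $\R^{2n}$, which is
invariant under $h(\Gamma)$ and has a constant nonzero Pfaffian. Thus {\sl $\Pi$ is
nondegenerate on the whole of $\R^{2n}$}, and it makes $T\R^{2n}$ a symplectic
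vector bundle.

Let $G$ be the group of affine maps preserving $\Pi$. It is a real algebraic
subgroup of $GL(2n+1,\R)$. By Mostow's theorem~\cite{Mos}, $G=L\ltimes N$, where
$N$ is the unipotent radical and $L$ acts completely reducibly on $\R^{2n+1}$. An
$L$-invariant complement to $\R^{2n}\subset\R^{2n+1}$ gives a point $o$ of the
affine space fixed by $L$. Let $\ell:G\to L$ be the projection. The space
$G/L\cong N$ is contractible, so the bundle $\widetilde P\times_\Gamma G/L\to P$ has
a smooth section. This is a map $u:\widetilde P\to N$ with
\begin{equation}\label{u}
u(\gamma x)\,\ell(h(\gamma))=h(\gamma)\,u(x).
\end{equation}
The map $\Phi'(x)=u(x)o$ is then $h$-equivariant, and so is $(1-t)\Phi+t\Phi'$. By
homotopy invariance, the symplectic bundles
\[
TP=(\Phi^*T\R^{2n})/\Gamma\quad\text{and}\quad(\Phi'^*T\R^{2n})/\Gamma
\]
are isomorphic. The differential of $u(x)$ is a symplectic isomorphism
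$T_o\R^{2n}\to T_{\Phi'(x)}\R^{2n}$. By~\eqref{u} it identifies the second bundle
with the flat bundle associated with $\ell\circ h:\Gamma\to L\to\Sp(T_o\R^{2n})$.
\end{proof}

\begin{co}
For a simply connected symplectic manifold $P$, the algebra $\Omega(P)$ has a closed
differential quantization if and only if $\omega$ is exact and $TP$ is trivial as a
symplectic bundle.
\end{co}
\begin{proof}
The map $\Phi$ above is a symplectic immersion of $P$ into the contractible
symplectic manifold $(\R^{2n},\Pi)$, which proves necessity. Conversely, by a theorem
of Gromov (\cite{Gr}; see the statement in~\cite[Theorem E]{LZ}), an open exact
symplectic manifold with symplectically trivial tangent bundle has a symplectic
immersion into the standard $\R^{2n}$. Apply Example~\ref{moyal}.
\end{proof}

\begin{rem}
For $\Z$-graded deformations the first statement of Theorem~\ref{obstr} is
\cite[Corollary 4]{H1}. Our proof uses the derivation property and closedness only
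modulo $\nu^2$.
\end{rem}

\section{Closed quantization of forms on $T^*M$}

We first work near the zero section. The following lemma will carry the result to
the whole cotangent bundle.

\subsection{Folding the cotangent bundle}

\begin{lm}\label{fold}
For every neighborhood $O$ of the zero section there is a symplectic immersion
$T^*M\to O$.
\end{lm}

This statement belongs to Gromov's theory of symplectic immersions
\cite[\S3.4.2]{Gr}. We give a direct proof.

\begin{proof}
{\sl Step 1.} Let $0<\delta<b$. There is an area preserving immersion
$\varphi:\R\times(-\infty,b)\to\R^2$, $(u,h)\mapsto(u',h')$, which is the identity
for $h\leqslant\delta/4$ and satisfies
\[
0\leqslant h'<\delta,\qquad |u'-u|<\delta\qquad\text{for }h\geqslant0 .
\]
Indeed, let $S^1=\R/\Z$. To the upper boundary of $S^1\times[0,\delta/2]$ attach a
thin immersed tongue running many times around a small circle in
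$S^1\times(\delta/2,\delta)$. We get a smooth compact annulus immersed in
$S^1\times[0,\delta)$. Choose the length of the tongue so that the induced area of
the annulus is $b$. By Moser's theorem it has an area preserving parametrization by
$S^1\times[0,b]$ which is the identity for $h\leqslant\delta/4$. Lift to the universal
cover and extend by the identity to $h<0$. By periodicity $|u'-u|$ is bounded.
Conjugation by $(u,h)\mapsto(\lambda u,h)$, with $\lambda>0$ small, makes the bound
less than $\delta$ and keeps the other properties.

{\sl Step 2.} A {\it box\/} is a chart $B=\{|u|<a,\ |h|<b\}\times B'$, with $B'$ a
ball, in which $\omega=dh\,du+\omega'$ for a symplectic form $\omega'$ on $B'$. For
compact sets $D\subset D'$, call $D'$ an {\it elementary enlargement\/} of $D$ if
there is a box $B$ with $D\cap B=\{h\leqslant0\}$ and
$\overline{D'\setminus D}\subset B$. We claim that then, for every open $O_1\supset D$,
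some neighborhood of $D'$ has a symplectic immersion into $O_1$ which is the identity
near $D$.

Choose a smaller box $B_1$ containing $\overline{D'\setminus D}$, with compact closure
in $B$. The map $\varphi\times\mathrm{id}$ fixes $B_1\cap\{h\leqslant0\}$. It takes the
rest of $B_1$ to points within $2\delta$ of the compact set
$\overline B_1\cap\{h=0\}\subset D$. So for small $\delta$ it maps $B_1$ into
$B\cap O_1$. The set
\[
O_2=O_1\setminus(\overline B_1\cap\{h\geqslant\delta/4\})
\]
is an open neighborhood of $D$, and $\varphi\times\mathrm{id}$ is the identity on
$B_1\cap O_2$. Together with the identity of $O_2$ it defines the required map on
$B_1\cup O_2\supset D'$.

{\sl Step 3.} Fix a metric and let $D_r=\{|p|\leqslant r\}$. We show that, for some
$t>0$, the set $D_{e^t}$ is obtained from $D_1$ by finitely many elementary
enlargements. A function without critical points is locally one of a system of Darboux
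coordinates. So $\partial D_1$ is covered by boxes $B_1,\dots,B_l$ with $h=\log|p|$,
each relatively compact in a larger box with the same coordinates. Let $\rho_j$ be a
subordinate partition of unity on $\partial D_1$, extended as functions constant on
rays. Put
\[
h_j^t=\log|p|-t(\rho_1+\dots+\rho_j),\qquad D_j^t=\{h_j^t\leqslant0\}\cup M .
\]
Then $D_0^t=D_1$ and $D_l^t=D_{e^t}$. For small $t$, solve
$\{K_t,h^t_{j-1}\}=-\partial_th^t_{j-1}$ near $\overline B_j$, with $K_t=0$ on
$\{u=0\}$, by integrating along the Hamiltonian flow of $h_{j-1}^t$. The flow $\chi_t$
of the vector fields $\{K_t,\cdot\}$ is symplectic and satisfies
$h^t_{j-1}\circ\chi_t=h$. So $\chi_t(B_j)$ is a box whose $h$-coordinate is
$h_{j-1}^t$. For small $t$ it contains $\overline{D_j^t\setminus D_{j-1}^t}$, since this
set shrinks to the support of $\rho_j$ in $\partial D_1$ as $t\to0$. This proves the
claim.

Fiberwise dilations multiply $\omega$ by constants, so they preserve the notion of an
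elementary enlargement. Starting from some $D_r\subset O$, we obtain a sequence of
elementary enlargements whose interiors exhaust $T^*M$. Begin with the identity map of
$O$ and compose successively with the maps of Step 2. Each immersion agrees with the
previous one near the previous compact set, so they define an immersion of $T^*M$.
\end{proof}

\subsection{A linear Darboux atlas}

Give $\R^{2n}\times\R$ the contact form $d\tau-\frac12\omega(z,dz)$. It is invariant
under $\Sp(2n,\R)$, and its contact planes project isomorphically onto $\R^{2n}$. A
{\it formal Legendrian immersion\/} of an $n$-manifold $Y$ is a map
$(z,\tau):Y\to\R^{2n}\times\R$ together with a fiberwise linear injective map
$\Theta:TY\to\R^{2n}$ with Lagrangian images. It is {\it holonomic\/} where $\Theta=dz$
and $d\tau=\frac12\omega(z,dz)$. We use the relative $h$-principle of Gromov and Duchamp
(\cite[\S3.4.3]{Gr}, \cite[Ch.~16]{EM}):
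\begin{quote}\sl
A formal Legendrian immersion which is holonomic near a closed subpolyhedron $A$ is
homotopic to a holonomic one, by a homotopy which is constant near $A$.
\end{quote}

\begin{lm}\label{atlas}
If the symplectic bundle $\mathcal E=TM\oplus T^*M$ is flat, then $T^*M$ has a linear
Darboux atlas.
\end{lm}
\begin{proof}
Fix a flat symplectic connection $\nabla$ on $\mathcal E$. Consider triples
$(z,\tau,\Theta)$, where $z$ is a section of $\mathcal E$, $\tau$ is a function, and
$\Theta:TM\to\mathcal E$ is a monomorphism with Lagrangian image. In a flat symplectic
trivialization such a triple is a formal Legendrian immersion, and being holonomic does
not depend on the trivialization. One triple is $z=0$, $\tau=0$, with $\Theta$ the
inclusion.

Triangulate $M$ and order the simplices by dimension. Suppose that a triple is holonomic
near a subcomplex $A$, and let $\Delta$ be the next simplex. Trivialize $\mathcal E$
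flatly over a neighborhood $Y$ of $\Delta$ and apply the $h$-principle to
$(Y,A\cap Y)$. At each point $x$, stop the resulting homotopy at time $\chi(x)$, where
$\chi:M\to[0,1]$ has compact support in $Y$ and equals $1$ near $\Delta$. The new triple
is defined on $M$ and is holonomic near $A\cup\Delta$. After finitely many steps we have
a section $z$ such that $\nabla z:TM\to\mathcal E$ is injective with Lagrangian image.

Let $\mathcal N\subset\mathcal E$ be a complement to this image. In flat trivializations,
the maps $(x,w)\mapsto z(x)+w\in\R^{2n}$ are local diffeomorphisms near the zero section
of $\mathcal N$, and they differ by elements of $\Sp(2n,\R)$. They define a symplectic
form with a linear Darboux atlas near the zero section, and the zero section is
Lagrangian. By Weinstein's neighborhood theorem, a neighborhood $O$ of the zero section
in $T^*M$ has a linear Darboux atlas. Pull it back by the immersion of Lemma~\ref{fold}.
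\end{proof}

\subsection{The main theorem}

Fix a Riemannian metric on $M$. Denote by $\circ$ the standard ordered star product on
$C^\infty(T^*M)[[\nu]]$. This is the formal expansion of the composition of scalar
symbols in~\cite[\S1]{Vor} for $s=0$.

\begin{thm}\label{main}
For a closed manifold $M$ the following are equivalent.
\begin{enumerate}
\item $\Omega(T^*M)$ has a closed differential quantization.
\item $\Omega(T^*M)$ has a closed differential graded quantization whose restriction to
functions is $\circ$.
\item The symplectic vector bundle $TM\oplus T^*M$ is flat.
\end{enumerate}
For simply connected $M$ they hold if and only if $TM\otimes\C$ is trivial.
\end{thm}
\begin{proof}
Clearly 2 implies 1. Restricting to the zero section in Theorem~\ref{obstr}, we see that
1 implies 3. Assume 3. Lemma~\ref{atlas} and Example~\ref{moyal} give a closed
differential graded quantization $*$. It remains to adjust it on functions.

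Two star products on a symplectic manifold are equivalent if their Deligne classes
agree~\cite{GR}. The class of $\circ$ is zero by~\cite{BNPW}. On functions, $*$ has a
skew first order term, a symmetric second order term, and the globally defined derivation
$\nu\partial_\nu+\frac12z^a\partial_a$. By the definition of the class~\cite{GR}, its
class is zero too. So there is a series $S=1+\sum_{k\geqslant1}\nu^kS_k$ of differential
operators with $S_k1=0$ and $S(f*g)=Sf\circ Sg$ for functions $f,g$.

Using a partition of unity, write each $S_k$ as a locally finite sum of products
$X_1\cdots X_r$ of compactly supported complex vector fields, $r\geqslant1$. Replace the
vector fields by Lie derivatives. This extends $S$ to forms. The extension preserves the
degree and commutes with $d$. It also preserves integrals of compactly supported forms,
since $L_X=d\,i_X$ in top degree. Hence $S(S^{-1}f*S^{-1}g)$ is a closed differential
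graded quantization, equal to $\circ$ on functions.
\end{proof}

\subsection{Examples}

\begin{ex}
Condition 3 holds if $M$ is stably parallelizable, in particular for spheres. So the Euler
characteristic is not an obstruction. It also holds whenever $n\leqslant3$. There a complex
bundle is determined by its rank and $c_1$, so $TM\otimes\C$ is the flat unitary bundle
$(\det TM\otimes\C)\oplus\C^{n-1}$.
\end{ex}

\begin{ex}
If a rational Pontryagin class of $M$ is nonzero, then $TM\oplus TM$ is not flat. In this
case $\Omega(T^*M)$ has no differential quantization, closed or not. This applies to
$\C P^k$ for $k\geqslant2$.
\end{ex}

\begin{co}\label{low}
Let $M$ be simply connected. Suppose that $n\leqslant7$ or that $H^*(M;\Z)$ has no
$2$-torsion. Then $\Omega(T^*M)$ has a differential quantization, not assumed closed, if
and only if $TM\otimes\C$ is trivial. For $n\leqslant7$ this means that $p_1(M)=0$ in
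$H^4(M;\Z)$.
\end{co}
\begin{proof}
Put $F=TM\otimes\C$. If $F$ is trivial, apply Theorem~\ref{main}. Conversely, a
differential quantization forces $F_\R=TM\oplus TM$ to be trivial, by
Theorem~\ref{obstr}. Complexifying, we get $2([F]-n)=0$ in $K(M)$. If the cohomology has no
$2$-torsion, the Atiyah--Hirzebruch spectral sequence degenerates at the prime $2$. Then
$K(M)$ has no $2$-torsion and $F$ is trivial.

Let $n\leqslant7$. The groups $H^2(M;\Z)$ and $H^6(M;\Z)\cong H_{n-6}(M;\Z)$ are torsion
free, and the odd Chern classes of $F$ are killed by $2$. So $c_1(F)=c_3(F)=0$. For a bundle
with $c_1=0$ the spin class $\frac12p_1(F_\R)$ is $-c_2(F)$, which here is $p_1(M)$. Thus
triviality of $F_\R$ gives $p_1(M)=0$. If $p_1(M)=0$, then $F$ is stably trivial over the
$5$-skeleton. The next obstruction $o\in H^6(M;\Z)$ satisfies $2o=\pm c_3(F)=0$, so it
vanishes. As $\pi_7(BU)=0$, the bundle $F$ is trivial.
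\end{proof}

\section{Quantization without the trace formula}

Without closedness, the tensor $\Pi$ in the proof of Theorem~\ref{obstr} may degenerate
outside the image of $\Phi$. The set where it is nondegenerate has a trivial real tangent
bundle. We show that, stably, this bundle can carry any symplectic structure.

\subsection{A universal quadratic bracket}

For even $k$ let $\mathcal C_k$ be the manifold of invertible real skew-symmetric
$k\times k$ matrices. Let $\mathcal V_k$ be the bundle $\mathcal C_k\times\R^k$, with the
symplectic structure whose Poisson tensor in the fiber over $C$ is $C$.

\begin{thm}\label{univ}
There is a homogeneous quadratic Poisson tensor $\Pi$ on $\R^{4k^2+k}$ with the following
property. If $(U,\omega_U)$ is the open set where $\Pi$ is nondegenerate, then there is a
smooth map $\iota:\mathcal C_k\to U$ such that $\iota^*\omega_U=0$ and $\iota^*TU$ is the
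direct sum of $\mathcal V_k$ and a trivial symplectic bundle.
\end{thm}
\begin{proof}
{\sl The Lie algebra.} Let $V=\R^k$, $W=V\oplus V^*$ and $H=W\oplus\R e$. Give $H$ the
symmetric form $(\ ,\ )$ for which $V$ and $V^*$ are isotropic and dual to each other, and
$e$ is a unit vector orthogonal to $W$. Identify $\Lambda^2H$ with $\mathfrak o(H)$ by
$(a\wedge b)x=(b,x)a-(a,x)b$. It has the invariant form $(\zeta,a\wedge b)=(\zeta b,a)$.
Extend scalars to $\R[\e]/(\e^3)$, and take the fixed points of the involution
$e\mapsto-e$, $\e\mapsto-\e$:
\[
E=W\oplus\e\,\R e\oplus\e^2W,\qquad
\fl=\Lambda^2W\oplus\e\,(e\wedge W)\oplus\e^2\Lambda^2W .
\]
The Lie algebra $\fl$ acts on $E$, and $E\wedge E\subset\fl$. Let $\langle\ ,\ \rangle$ be
the coefficient of $\e^2$ in $(\ ,\ )$. It is a nondegenerate invariant real form on $E$
and on $\fl$. We have $\fl=\fa\oplus\fb$, where
\begin{equation}\label{ab}
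\begin{aligned}
\fa&=(V\wedge W)\oplus\e\,(e\wedge V)\oplus\e^2\Lambda^2V,\\
\fb&=\Lambda^2V^*\oplus\e\,(e\wedge V^*)\oplus\e^2(V^*\wedge W).
\end{aligned}
\end{equation}
Give $V,V^*,e,\e$ the weights $3,-3,0,-1$. Then $\fa$ is the part of weight $\geqslant0$,
$\fb$ is the part of weight $\leqslant-2$, and $\langle\ ,\ \rangle$ pairs weights with sum
$-2$. So $\fa$ and $\fb$ are isotropic subalgebras. The operator $R$ equal to $1$ on $\fa$
and to $-1$ on $\fb$ is skew, and it preserves the degree in $\e$.

{\sl The bracket.} The space $E^k$, with points $(x_1,\dots,x_k)$, has dimension $4k^2+k$.
For a function $f$ on it put $f_i=\nabla_if\wedge x_i\in\fl$, where $\nabla_if\in E$ is the
gradient in $x_i$ with respect to $\langle\ ,\ \rangle$. Then $\langle\zeta,f_i\rangle$ is
the derivative of $f$ along the action of $\zeta$ on $x_i$. Define a bivector $\Pi_0$ by
\begin{equation}\label{pi0}
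\Pi_0(df,dg)=\sum_{i,j}\langle(R+s_{ij})f_i,\,g_j\rangle,\qquad s_{ij}=\sgn(j-i).
\end{equation}
It is the image of a constant element of $\Lambda^2(\fl^k)$ under the action of $\fl^k$. In
its Jacobiator the second derivatives combine into commutators of the generating vector
fields. With the alternating form $\phi(\alpha,\beta,\gamma)=\langle[\alpha,\beta],\gamma\rangle$,
the Jacobiator of $f,g,h$ is therefore, up to sign, the sum over $i,j,l$ of
\begin{multline*}
\phi\bigl((R+s_{il})f_i,(R+s_{jl})g_j,h_l\bigr)
+\phi\bigl(f_i,(R+s_{ji})g_j,(R+s_{li})h_l\bigr)\\
+\phi\bigl((R+s_{ij})f_i,g_j,(R+s_{lj})h_l\bigr).
\end{multline*}
The terms linear in $R$ cancel. The terms quadratic in $R$ add up to $-\phi(f_i,g_j,h_l)$.
To see this, take the arguments to be eigenvectors of $R$: if the three eigenvalues are
equal then $\phi=0$, and otherwise their pairwise products have sum $-1$. The terms without
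$R$ give $\phi(f_i,g_j,h_l)$ with the coefficient $s_{il}s_{jl}+s_{ji}s_{li}+s_{ij}s_{lj}$,
which is $0$ if $i=j=l$ and $1$ otherwise. We are left with $-\sum_i\phi(f_i,g_i,h_i)$.

Now $([a\wedge x,b\wedge x],c\wedge x)$ is alternating in $a,b,c$. It is also a linear
combination of $(a,x)(b,x)(c,x)$ and of the permutations of $(a,b)(c,x)(x,x)$, each of which
has zero alternation. So it vanishes, and $\Pi_0$ is Poisson.

Let $Z_i$ and $Z_i'$ be the linear vector fields $\dot x_i=x_i$ and $\dot x_i=\e^2x_i$ on the
$i$-th factor. They commute with each other and with the action of $\fl^k$. Hence
\[
\Pi=\Pi_0+\sum_iZ_i\wedge Z_i'
\]
is a quadratic Poisson tensor.

{\sl The map $\iota$.} Let $y_1,\dots,y_k$ be the standard basis of $V$. For
$C\in\mathcal C_k$ define $\xi_j\in V^*$ by setting $\xi_j(y_i)$ equal to $C_{ij}/2$, $1$, $0$
for $i<j$, $i=j$, $i>j$ respectively. Put $q_i=y_i+\xi_i$ and
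$\iota(C)=(q_1,\dots,q_k)\in W^k\subset E^k$. Then
\begin{equation}\label{C}
(q_i,q_i)=2,\qquad (y_i-\xi_i+s_{ij}q_i,\ q_j)=C_{ij}\quad\text{for all }i,j .
\end{equation}
Let $\sigma_j$ be the reflection of $H$ in the vector $q_j$, and let
$\sigma=\sigma_k\cdots\sigma_1$. We claim that
\begin{equation}\label{trans}
V\cap\sigma V^*=0 .
\end{equation}
Suppose that $w_0\in V^*$, $w_j=\sigma_jw_{j-1}$ and $w_k\in V$. Write
$w_j-w_{j-1}=2\beta_jq_j$. The $V^*$-component of the equality $w_k-w_0=2\sum\beta_iq_i$ gives
$w_0=-2\sum\beta_i\xi_i$. Therefore
\[
\tfrac12(w_j+w_{j-1})=\sum_i\beta_i\,(y_i-\xi_i+s_{ij}q_i).
\]
This vector is orthogonal to $q_j$, so $\sum_i\beta_iC_{ij}=0$ for all $j$ by~\eqref{C}. Thus
$\beta=0$ and $w_0=0$, proving~\eqref{trans}. Since $\sigma$ fixes $e$ and preserves $W$, it
follows from~\eqref{ab} and~\eqref{trans} that
\begin{equation}\label{trans2}
\fa\cap\sigma\fb\sigma^{-1}=0 .
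\end{equation}

{\sl Nondegeneracy.} Let $(a_1,\dots,a_k)\in E^k$ represent a covector in the kernel of $\Pi$
at $\iota(C)$. Put $\zeta_i=a_i\wedge q_i$ and $\theta_j=\sum_i(R+s_{ij})\zeta_i$. Then for
each $j$
\[
\theta_jq_j+\langle a_j,q_j\rangle\,\e^2q_j-\langle a_j,\e^2q_j\rangle\,q_j=0 .
\]
Take the product $(\ ,\ )$ with $q_j$. Since $(\theta_jq_j,q_j)=0$, we get
\begin{equation}\label{ker}
\langle a_j,q_j\rangle=\langle a_j,\e^2q_j\rangle=0,\qquad\theta_jq_j=0 .
\end{equation}
So $\theta_j$ commutes with $\sigma_j$, while $\sigma_j\zeta_j\sigma_j^{-1}=-\zeta_j$. With
$\zeta=\sum\zeta_i$, define
\[
\eta_j=R\zeta+\sum_{i\leqslant j}\zeta_i-\sum_{i>j}\zeta_i,\qquad 0\leqslant j\leqslant k .
\]
Then $\eta_j=\theta_j+\zeta_j$ and $\eta_{j-1}=\theta_j-\zeta_j$, whence
$\eta_j=\sigma_j\eta_{j-1}\sigma_j^{-1}$. But $\eta_0=(R-1)\zeta\in\fb$ and
$\eta_k=(R+1)\zeta\in\fa$. By~\eqref{trans2} all $\eta_j$ vanish, and so do all $\zeta_j$. This
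means that $a_j\in\R q_j+\R\e^2q_j$, and~\eqref{ker} gives $a_j=0$. Thus $\iota(C)\in U$.

{\sl The tangent bundle.} Use the coordinates $x_i=q_i+\e v_ie+\e^2p_i$ on $E^k$. Linear
functions of $p$, $v$, $q$ have gradients of degree $0$, $1$, $2$ in $\e$ respectively. At
$\iota(C)$ we have $v=p=0$, and the bracket of two such functions vanishes unless these degrees
add up to $2$. Moreover, by~\eqref{pi0} and~\eqref{C},
\[
\{v_i,v_j\}=\bigl\langle\e\,e\wedge(y_i-\xi_i+s_{ij}q_i),\ \e\,e\wedge q_j\bigr\rangle=C_{ij}.
\]
So $\iota^*TU$ is the symplectic direct sum of the $v$-directions, which form $\mathcal V_k$, and
the $(q,p)$-directions. In the second summand the $q$-directions form a trivial Lagrangian
subbundle, so this summand is symplectically trivial. The differential of $\iota$ takes values in
the $q$-directions, so $\iota^*\omega_U=0$.
\end{proof}

\begin{rem}
Formula~\eqref{pi0} is an instance of the Fock--Rosly construction~\cite{FR}; compare the mixed
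products of~\cite{LM} and the fusion of~\cite{AKM}. The proof of nondegeneracy is modelled on the
theory of group valued moment maps~\cite{AKM}, with $\sigma$ as the moment map. The point here is
the choice of $\fl$ and $E$, which isolates an arbitrary matrix $C$ as a block of the Poisson tensor.
\end{rem}

\subsection{The stable criterion}

\begin{lm}\label{kont}
Let $U\subset\R^N$ be an open set with a nondegenerate Poisson tensor which is polynomial of degree
at most $2$. Then $\Omega(U)$ has a differential graded quantization.
\end{lm}
\begin{proof}
Theorem~\ref{chh} gives a differential graded Poisson bracket on $\Omega(U)$, the algebra of
functions on the graded domain with coordinates $z^a$ and $\xi^a=dz^a$. Apply Kontsevich's
formula~\cite{Kon} in these coordinates. It gives an associative product with this bracket on graded
domains as well \cite[Appendix]{CF}. Each of its terms is a complete contraction of partial
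derivatives of the Poisson tensor and of the two factors. Hence every linear vector field, even or
odd, which preserves the Poisson tensor is a derivation of the product. This applies to
$d=\xi^a\,\partial/\partial z^a$ and to the degree operator $\xi^a\,\partial/\partial\xi^a$.
\end{proof}

We also need the Gromov--Lees theorem~\cite{Gr,Lees}: {\sl if $Y$ is a closed manifold and
$\psi:Y\to(U,\omega_U)$ is a map such that $\psi^*\omega_U$ is exact and $\psi^*TU\cong TY\oplus T^*Y$
as symplectic bundles, then $Y$ has a Lagrangian immersion into $U$.}

\begin{thm}\label{stable}
Let $M$ be closed of dimension $n$, and let $m\geqslant8n^2$. If $TM\oplus TM$ is trivial as a real
bundle, then $\Omega(T^*(M\times S^m))$ has a differential graded quantization. For simply connected
$M$ this condition is also necessary for the existence of a differential quantization.
\end{thm}
\begin{proof}
Let $k=2n$ and $Y=M\times S^m$. In a real trivialization of $TM\oplus T^*M$, its symplectic structure
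is a map $C:M\to\mathcal C_k$ with $C^*\mathcal V_k\cong TM\oplus T^*M$. With $U$ and $\iota$ from
Theorem~\ref{univ}, define
\[
\psi:Y\to U'=U\times\R^{2m-16n^2},\qquad\psi(x,y)=(\iota(C(x)),0),
\]
where the second factor has a constant symplectic form. Then $\psi$ pulls the symplectic form back to
zero, and $\psi^*TU'$ is the sum of $TM\oplus T^*M$ and a trivial symplectic bundle of rank $2m$. As
$TS^m\otimes\C$ is trivial, this is $TY\oplus T^*Y$. So $Y$ has a Lagrangian immersion into $U'$. By
Weinstein's theorem it extends to a symplectic immersion of a neighborhood of the zero section.
Lemma~\ref{fold} now gives a symplectic immersion $T^*Y\to U'$. Bidifferential operators pull back under
local diffeomorphisms, so the quantization of Lemma~\ref{kont} pulls back to $T^*Y$.

Conversely, if $M$ is simply connected then so is $Y$. A differential quantization makes $TY\oplus TY$
flat, hence trivial. Restricting to $M$, we see that $TM\oplus TM$ is stably trivial, hence trivial.
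\end{proof}

\begin{co}\label{differ}
There is a closed simply connected manifold $Y$ such that $\Omega(T^*Y)$ has a differential graded
quantization but no closed differential quantization.
\end{co}
\begin{proof}
Let $A_0$ be a circle with a $2$-cell attached by a map of degree $4$, and let $\lambda$ be the nontrivial
real line bundle on it. The class $c_1(\lambda\otimes\C)$ is the integral Bockstein of $w_1(\lambda)$,
namely $2\in\Z/4=H^2(A_0;\Z)$. Its reduction modulo $2$ is $w_2(2\lambda)=0$, so $2\lambda$ is stably
trivial. Bott periodicity of period $8$ commutes with complexification. Hence the simply connected complex
$A=\Sigma^8A_0$ carries a class $\alpha\in\widetilde{KO}(A)$ with $2\alpha=0$ and $\alpha\otimes\C\ne0$.

Take a compact regular neighborhood of $A$ in a Euclidean space. Let $X$ be the disc bundle over it of a
bundle of rank at least $2$ representing $\alpha$. Then $X\simeq A$, the boundary of $X$ is connected, and
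$TX$ represents $\alpha$. The double $M=\partial(X\times[0,1])$, with corners smoothed, is simply connected.
Its stable tangent bundle is the pull-back of $\alpha$ under the projection $M\to X$, which has a right
inverse. So $TM\oplus TM$ is trivial and $TM\otimes\C$ is not stably trivial. Apply
Theorems~\ref{stable} and~\ref{main} to $Y=M\times S^m$ with $m$ large.
\end{proof}

\section{Discussion}

The quantization of~\cite{Vor} exists for every $M$ and has a trace formula, but it is never differential.
Theorem~\ref{main} determines all closed $M$ for which the trace formula and the differential can be had
together. Allowing $d$ to be deformed, or keeping only the parity instead of the degree, does not enlarge
this class.

It would be natural to expect the same criterion without the trace formula. Corollary~\ref{low} confirms
this for many manifolds, and Corollary~\ref{differ} disproves it in general. Two questions about
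quantizations which are not closed are left open. We do not know whether the factor $S^m$ can be removed from
Theorem~\ref{stable}; for simply connected $M$ this concerns only manifolds of dimension at least $8$ with
$2$-torsion in cohomology. Nor do we know whether, for an arbitrary fundamental group, flatness of the real
bundle $TM\oplus TM$ is stably sufficient.

\end{document}
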